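# A short proof of the characterisation of globally rigid line constrained frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruickshank, Mohammadi, Motwani, Nixon and Tanigawa proved that a generic framework whose vertices are confined to lines in general position is globally rigid if and only if its graph is P-connected and redundantly rigid. We give a short, self-contained proof of the full theorem. For sufficiency, we track which coordinates of an equivalent framework depend algebraically on which coordinates of the given one. No inductive construction of graphs is needed. Necessity reduces to explicit reflections and one signed count of solutions.

## 1. Introduction

### The theorem

Let $\mathcal L$ be a finite set of lines in $\mathbb R^d$ in *general position*. This means that no two are parallel or perpendicular, and that for distinct $L,L',L''\in\mathcal L$ the point of $L$ closest to $L'$ differs from the point of $L$ closest to $L''$. Let $\mathbb Q(\mathcal L)$ be the field generated by the coefficients of the reduced row echelon equations of the lines.

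A *partitioned graph* is a finite simple graph $G=(V,E)$ with a line $L_v\in\mathcal L$ assigned to each vertex $v$. Any number of vertices may share a line. A subgraph or an edge is *crossing* if its vertices use at least two lines.

A *configuration* $p$ chooses a point $p(v)\in L_v$ for each $v$. It is *generic* if its coordinates generate a field of transcendence degree $|V|$ over $\mathbb Q(\mathcal L)$. Two configurations are *equivalent* if they give each edge the same length. The framework $(G,p)$ is *globally rigid* if every configuration equivalent to $p$ has the form $\theta\circ p$, where $\theta$ is an isometry of the union of the lines used by $G$ that maps each of these lines to itself.

An *infinitesimal flex* of $(G,p)$ assigns to each $v$ a vector $\dot p(v)$ parallel to $L_v$, so that $(p(u)-p(v))\cdot(\dot p(u)-\dot p(v))=0$ for all $uv\in E$. A crossing graph is *rigid* if its generic configurations have no nonzero infinitesimal flex. It is *redundantly rigid* if $G-e$ is rigid for every edge $e$. It is *P-connected* if the following hold:

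- **(P1)** if $G$ is disconnected, then every component uses at least three lines;
- **(P2)** for every vertex $v$, every component of $G-v$ is crossing.

**Theorem.** *Let $\mathcal L$ be in general position, let $G$ be a crossing partitioned graph, and let $p$ be any generic configuration. Then $(G,p)$ is globally rigid if and only if $G$ is P-connected and redundantly rigid.*

This is the main theorem of [3], together with its corollary that global rigidity is a generic property (Theorem 7.7 and Corollary 7.8 there).

### Previous work

The conditions are analogues of Hendrickson's necessary conditions for unconstrained frameworks [7]. For points that are generic in the ambient space, line constrained rigidity was characterised in [2], and linearly constrained global rigidity in the plane in [6]. To my knowledge, the only previous proof of the theorem is the one in [3], which recent work [4] still cites for this result.

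That proof obtains sufficiency by building up the graph. It shows that edge subdivision and gluing preserve global rigidity, and treats three families of base graphs by separate geometric arguments. It then finds base graphs inside $G$ and assembles $G$ through ear decompositions and the block tree. The subdivision step itself relies on the necessity half of the theorem. Necessity is proved using the topology of possibly singular real algebraic curves and their quotients.

### What is new

The contribution is the proof. For sufficiency we fix two equivalent configurations and never modify the graph. We call a vertex set *closed* if the second configuration on that set is algebraic over the first on that set. One comparison of coefficients (Lemma 3) and one short induction (Lemma 4) show that the complement of every vertex is closed. This makes the edge equations linear.

The argument replaces the subdivision and gluing theorems, all three base families, and both graph decompositions. It is also independent of necessity. For necessity, an edge count reduces the failure of redundancy to a single cyclic pattern, which we handle with a map $\mathbb R^k\to\mathbb R^k$. Neither direction uses real algebraic geometry.

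Some ingredients have precedents. Lemma 2 and the cycle determinant behind it appear in [3, Theorem 3.1], and we reprove them. Exploiting a vertex whose position is transcendental over all the others is an idea from [8], also used in [3, Lemma 5.3]; compare Tanigawa's vertex removal lemma [9]. Our signed count is a variant of Hendrickson's argument [7], and degree theory was applied to global rigidity in [5].

Besides unique factorisation of polynomials and basic properties of transcendence degree, we use two textbook facts.

- **Jacobian criterion.** Over a field of characteristic zero, $n$ polynomials in $n$ variables with nonzero Jacobian determinant are algebraically independent.
- **Degree** [1, §4]. If a smooth proper map $\Phi:\mathbb R^k\to\mathbb R^k$ is not surjective, then $\sum_{t\in\Phi^{-1}(b)}\operatorname{sign}\det d\Phi(t)=0$ for every regular value $b$.

## 2. Coordinates and cycles

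**Coordinates.** Let $K$ be the field of real numbers algebraic over $\mathbb Q(\mathcal L)$. On each line choose an origin and a unit direction vector with entries in $K$. A configuration becomes a vector $x\in\mathbb R^V$. It is generic exactly when the $x_v$ are algebraically independent over $K$.

For an edge $uv$, let $c=c_{uv}$ be the inner product of the directions of $L_u$ and $L_v$, and let $\delta$ be the distance between these lines.

- If $uv$ is crossing, then $0<|c|<1$. Let $o_{uv}$ be the coordinate of the point of $L_u$ closest to $L_v$.
- Otherwise $c=1$, and we put $o_{uv}=0$.

All these constants lie in $K$. With $X=x_u-o_{uv}$ and $Y=x_v-o_{vu}$, the squared length of $uv$ is

$$f_{uv}(x)=X^2-2cXY+Y^2+\delta^2=g_{uv}(x)^2+h_{uv}(x),\tag{1}$$

where

$$g_{uv}=X-cY=\tfrac12\,\partial f_{uv}/\partial x_u,\qquad h_{uv}=(1-c^2)Y^2+\delta^2 .$$

We also write $g_{uv}=x_u-\pi_{uv}$, where $\pi_{uv}=o_{uv}+cY$ is the coordinate of the orthogonal projection of $p(v)$ onto $L_u$. Both $\pi_{uv}$ and $h_{uv}$ depend only on $x_v$.

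**Isometries.** Consider an isometry of two or more of the lines that preserves each line. It fixes the unique closest pair of points of any two of them. If there are at least three lines, then each line has two fixed points, so the isometry is the identity. If there are two lines, it acts by $(X,Y)\mapsto(\pm X,\pm Y)$. Since $c\neq0$, such a map preserves (1) exactly when the signs agree.

Thus a nontrivial isometry exists only for two lines, and it is the *half-turn* $(X,Y)\mapsto(-X,-Y)$. The half-turn moves every vertex of a generic configuration.

**Pieces.** The *pieces* of a graph are the components left after deleting its crossing edges. Each piece lies on one line. We need two observations.

**(A)** A connected graph with $k$ pieces and no crossing cycle has exactly $k-1$ crossing edges, because each crossing edge is a bridge.

**(B)** If $G$ is crossing and satisfies (P2), then at least two edges leave any nonempty vertex set lying on one line. Otherwise that set would be a union of components of $G-v$ for some vertex $v$ outside it. In particular, every vertex has at least two neighbours.

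For a cycle $C$, write $x_C=(x_v)_{v\in V(C)}$. Let $\Delta_C$ be the Jacobian determinant of $(f_e)_{e\in E(C)}$ with respect to $x_C$.

**Lemma 1.** *Let $C$ be a crossing cycle, let $x$ be generic, and let $y$ be equivalent to $x$. Then the entries of $y_C$ are algebraic over $K(x_C)$, and $\Delta_C(y)\ne0$.*

*Proof.* Number the vertices of $C$ cyclically, modulo $n$, so that the edge $12$ is crossing. Then

$$2^{-n}\Delta_C=\prod_i g_{i,i+1}-(-1)^n\prod_i g_{i+1,i}.$$

Each $g_{uv}$ has degree one and involves exactly the variables $x_u,x_v$. Also, $g_{12}$ is not proportional to $g_{21}$, since $c_{12}^2\ne1$. So $g_{12}$ divides the first product but not the second, and $\Delta_C$ is a nonzero polynomial over $K$.

By the Jacobian criterion and genericity, the $n$ numbers $f_e(x)=f_e(y)$, for $e\in E(C)$, are algebraically independent over $K$. They lie in $K(y_C)$, which has $n$ generators, so they form a transcendence basis of that field. They also lie in $K(x_C)$, which proves the first claim. Moreover, the $n$ entries of $y_C$ must be algebraically independent over $K$, which proves the second. ∎

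**Lemma 2.** *A crossing graph is rigid if and only if each component contains a crossing cycle.*

*Proof.* In coordinates, an infinitesimal flex at a generic $x$ is a vector $s\in\mathbb R^V$ with

$$g_{uv}(x)s_u+g_{vu}(x)s_v=0\qquad(uv\in E).$$

By Lemma 1 with $y=x$, it vanishes on every crossing cycle. All the coefficients are nonzero, so it vanishes on every component containing such a cycle.

Conversely, suppose a component has $k$ pieces and no crossing cycle. Take $s$ constant on each of these pieces and zero elsewhere. The equation of a non-crossing edge says $s_u=s_v$, so it holds. By (A), only $k-1$ equations in $k$ unknowns remain, and they have a nonzero solution. ∎

## 3. Sufficiency

Let $G$ be P-connected and redundantly rigid. It suffices to treat connected $G$. Indeed, if $G$ is disconnected, then each component inherits both hypotheses and uses at least three lines, so the connected case fixes all of its vertices.

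Fix a generic $x$ and an equivalent $y$. Call a set $S\subseteq V$ **closed** if $y_v$ is algebraic over $K(x_u:u\in S)$ for every $v\in S$. There are three basic rules.

- A union of closed sets is closed.
- The vertex set of a crossing cycle is closed, by Lemma 1.
- If $S$ is closed and $v$ has a neighbour $u\in S$, then $S\cup\{v\}$ is closed, because $f_{uv}(y)=f_{uv}(x)$ is a monic quadratic equation for $y_v$.

By the last rule, a set that induces a connected subgraph and contains a nonempty closed set is itself closed.

**Lemma 3.** *Suppose that $V-w$ is closed. Then:*

1. *there is a sign $\varepsilon_w=\pm1$ such that $g_{wu}(y)=\varepsilon_w\,g_{wu}(x)$ for every neighbour $u$ of $w$;*
2. *for every crossing edge $wu$, the set $\{u\}$ is closed.*

*Proof.* Let $F$ be the field of real numbers algebraic over $K(x_v:v\ne w)$. Then $x_w$ is transcendental over $F$, while $x_v,y_v\in F$ for all $v\neq w$. For each neighbour $u$ of $w$, equation (1) gives

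$$(y_w-\beta_u)^2+h_{wu}(y)=(x_w-\alpha_u)^2+h_{wu}(x),\tag{2}$$

where $\alpha_u=\pi_{wu}(x)$, $\beta_u=\pi_{wu}(y)$ and both $h$-terms lie in $F$.

By (B), $w$ has two distinct neighbours $u,v$. Subtracting their equations gives

$$(\beta_u-\beta_v)\,y_w-(\alpha_u-\alpha_v)\,x_w\in F.$$

Here $\alpha_u\ne\alpha_v$, because they are nonconstant affine functions over $K$ of $x_u$ and $x_v$ respectively. Since $x_w\notin F$, it follows that $\beta_u\ne\beta_v$. Hence $y_w=\varepsilon x_w+\gamma$ for some $\varepsilon,\gamma\in F$.

Substitute this into (2) for an arbitrary neighbour $u$. The result is a polynomial identity in $x_w$ over $F$. The quadratic coefficients give $\varepsilon^2=1$, and the linear coefficients give $\gamma-\beta_u=-\varepsilon\alpha_u$. Therefore $y_w-\beta_u=\varepsilon(x_w-\alpha_u)$, which is part 1.

Now (2) reduces to $h_{wu}(y)=h_{wu}(x)$. For a crossing edge this says $y_u-o_{uw}=\pm(x_u-o_{uw})$, which proves part 2. ∎

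**Lemma 4.** *If $S$ is a nonempty closed set and $w\notin S$, then $V-w$ is closed.*

*Proof.* We use induction on $|V\setminus S|$. It is enough to show that $S\cup T$ is closed for the vertex set $T$ of each component of $G-w$, since these sets have union $V-w$. If $T$ meets $S$, add the vertices of $T$ to $S$ one neighbour at a time.

Suppose that $T$ misses $S$. The set $V\setminus T$ is connected and contains $S$, so it is closed. It is strictly larger than $S$, because it contains $w$. By (P2), $T$ contains a crossing edge $ab$. The induction hypothesis, applied to $V\setminus T$ and $a$, shows that $V-a$ is closed. By Lemma 3, $\{b\}$ is closed. Hence the connected set $T$ is closed, and so is $S\cup T$. ∎

We now finish the proof of sufficiency in three steps.

**Step 1: some crossing cycle misses an end of some crossing edge.** Take a crossing edge $e$. By redundant rigidity and Lemma 2, $G-e$ contains a crossing cycle $C$. If $C$ misses an end of $e$, we are done.

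Otherwise $e$ is a chord of $C$. The two cycles of $C+e$ through $e$ are crossing, and their only common vertices are the ends of $e$. Any crossing edge of $C$ has an end that is not an end of $e$, and one of these two cycles misses it.

**Step 2: $V-w$ is closed for every $w$.** Step 1 and Lemma 4 give a crossing edge $uv$ with $V-v$ closed. By Lemma 3, $\{u\}$ is closed. By (P2), $G-u$ has a crossing edge $ab$. Lemma 4 shows that $V-a$ is closed, so $\{b\}$ is closed by Lemma 3. Every vertex $w$ lies outside one of the two distinct closed sets $\{u\}$ and $\{b\}$, so Lemma 4 applies to it.

**Step 3: $y$ is $x$ or its half-turn.** Lemma 3 now applies at every vertex. For an edge $uv$, let $X,Y$ be as in (1), and let $X',Y'$ be the same quantities for $y$. Then

$$X'-cY'=\varepsilon_u(X-cY),\qquad Y'-cX'=\varepsilon_v(Y-cX).$$

Adding $c$ times the second equation to the first gives

$$(1-c^2)X'=(\varepsilon_u-c^2\varepsilon_v)X+c(\varepsilon_v-\varepsilon_u)Y.\tag{3}$$

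Since $V-v$ is closed, $X$ and $X'$ are algebraic over $K(x_w:w\ne v)$, whereas $Y$ is not. As $c\ne0$, this forces $\varepsilon_u=\varepsilon_v$. By connectivity, all vertices have the same sign $\varepsilon$.

Put $z=y-\varepsilon x$. On a non-crossing edge, Lemma 3 says $y_u-y_v=\varepsilon(x_u-x_v)$, so $z$ is constant on each piece. On a crossing edge, (3) gives $X'=\varepsilon X$, that is,

$$z_u=(1-\varepsilon)\,o_{uv}.\tag{4}$$

Every piece contains an end of a crossing edge. So if $\varepsilon=1$, then $z=0$ and $y=x$.

Suppose $\varepsilon=-1$. By (4), $o_{uv}$ is the same for all crossing edges $uv$ with $u$ in a given piece. By general position, these edges all lead to the same line. Each piece thus determines an unordered pair of lines: its own, and the one its crossing edges lead to. Adjacent pieces determine the same pair, so $G$ uses exactly two lines. Now (4) says that $y$ is the half-turn of $x$.

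Hence $(G,x)$ is globally rigid. ∎

## 4. Necessity

Let $x$ be generic and let $(G,x)$ be globally rigid.

### P-connectivity

The half-turn moves every vertex. So an equivalent configuration that agrees with $x$ at one vertex must equal $x$.

If (P1) fails, take a component that uses at most two lines. Translate it if it uses one line, and apply the half-turn to it if it uses two.

If (P2) fails, some component of some $G-v$ lies on one line. Reflect that component within its line, about the orthogonal projection of $p(v)$. By genericity, this moves its vertices.

In both cases leave all other vertices in place. The edge lengths are preserved, and some but not all vertices move. This is a contradiction, so $G$ is P-connected.

### Redundant rigidity

Call a component of $G$ a *ring* if it has $k\ge2$ pieces $A_1,\dots,A_k$ and exactly $k$ crossing edges $e_1,\dots,e_k$, where $e_i$ joins $A_i$ to $A_{i+1}$ and indices are taken modulo $k$.

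**If $G$ is not redundantly rigid, then it has a ring.** By Lemma 2, some component $H$ of some $G-e$ has no crossing cycle. Suppose $H$ has $m$ pieces. By (A), at most $m$ edges of $G$ can leave these pieces: the $m-1$ crossing edges of $H$, and $e$. By (B), at least two edges leave each piece.

An edge leaves at most two pieces. So exactly two edges leave each piece, and $e$ joins two different pieces of $H$. Therefore $H+e$ is a component of $G$ in which these pieces are joined in a cycle. If $e$ is crossing, this is a ring. If not, $e$ merges two consecutive pieces into one, and again we have a ring.

**A ring contradicts global rigidity.** For $t\in\mathbb R^k$, obtain $x^t$ from $x$ by adding $t_i$ to the coordinate of every vertex of $A_i$. Only the lengths of $e_1,\dots,e_k$ can change. Define

$$\Phi:\mathbb R^k\to\mathbb R^k,\qquad \Phi(t)=\big(f_{e_1}(x^t),\dots,f_{e_k}(x^t)\big).$$

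Then $x^t$ is equivalent to $x$ exactly when $\Phi(t)=\Phi(0)$. The map $\Phi$ is proper, because $X^2-2cXY+Y^2$ is positive definite for $|c|<1$. It is not surjective, because its entries are nonnegative.

We check that $\Phi(0)$ is a regular value. Join $e_1,\dots,e_k$ by paths inside the pieces to form a crossing cycle $C$. Suppose $\Phi(t)=\Phi(0)$ and $d\Phi(t)s=0$. Giving velocity $s_i$ to the vertices of $C$ in $A_i$ defines an infinitesimal flex of $C$ at $x^t$. Lemma 1 gives $\Delta_C(x^t)\ne0$, so $s=0$.

By the degree fact, there is a $t$ with $\Phi(t)=\Phi(0)$ such that

$$\det d\Phi(t)\ \text{ and }\ \det d\Phi(0)\ \text{ have opposite signs.}\tag{5}$$

In particular $x^t\ne x$. By global rigidity, $G$ uses exactly two lines and $x^t$ is the half-turn of $x$. The pieces of the ring alternate between these two lines, so $k$ is even.

Place the origins of the two lines at their closest points. Then $x^t=-x$, and each $f_e$ is a quadratic form plus a constant. Every $v\in A_i$ satisfies $x_v=-t_i/2$, so by genericity each $A_i$ is a single vertex. Thus $d\Phi(0)$ and $d\Phi(t)$ are the Jacobian matrices of $(f_{e_1},\dots,f_{e_k})$ with respect to $x_C$, evaluated at $x$ and at $-x$. Hence $d\Phi(t)=-d\Phi(0)$. Since $k$ is even, the two determinants are equal, contradicting (5).

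So $G$ is redundantly rigid, and the theorem is proved. ∎
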